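\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lg}{\mathcal{L}_{g,0}(H)}
\newcommand{\Linv}{\mathcal{L}^{\mathrm{inv}}_{g,0}(H)}
\newcommand{\So}{\Sigma_g^{\mathrm{o}}}
\newcommand{\tl}{\tilde{\ell}}

\title{\bf Mapping class group representations in combinatorial quantization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra. Faitg proved that the graph algebra $\Lg$ yields projective representations of the mapping class groups of the genus $g$ surfaces with at most one boundary circle. He computed them on Dehn twists and identified them with those of Lyubashenko. We give a short, self-contained proof of these three results, with the same formulas and the same intertwiner. It uses no presentation of the mapping class group, no skein theory and no computation with integrals. The main point is to normalize the quantum holonomy of every loop by means of the intersection form.
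\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 1$ and let $\So$ be the complement of an open disk in it. Combinatorial quantization \cite{Ale,AGS,BR} attaches to $\So$ and to a ribbon Hopf algebra $H$ an algebra $\Lg$. This algebra has a matrix of generators for each free generator of $\pi_1(\So)$, which plays the role of a holonomy. In the semisimple setting, Alekseev and Schomerus \cite{AS} let mapping classes act on these matrices as they act on loops, and described Dehn twists as conjugations by ribbon elements.

Faitg \cite{Fai} carried out this program for every finite-dimensional factorizable $H$. He constructed projective representations of $\MCG(\So)$ and $\MCG(\Sigma_g)$, computed them on Dehn twists, and proved them equivalent to those of Lyubashenko \cite{Lyu} (Theorems 5.10, 5.12 and 6.4 of \cite{Fai}). His proof checks explicit substitutions against the relations of $\Lg$ and then against Wajnryb's relations. It also requires a study of based simple loops, to control powers of the ribbon element $v$, and long computations with integrals.

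A less computational construction is given in \cite{FaiDer}. There the mapping class group acts through the isomorphism between $\Lg$ and a stated skein algebra \cite{FaiHol,BFR}. That isomorphism and the fact that $\Lg$ is a matrix algebra are inputs, the closed surface is treated with Wajnryb's presentation, and the comparison with Lyubashenko's representation still goes through explicit formulas. Marked points and central extensions are studied in \cite{Mou}. There are also approaches by TQFTs \cite{CF} and by factorization homology \cite{BW}, which prove more and rest on larger theories.

\smallskip

In this paper we argue directly from the axioms of the $R$-matrix. Section \ref{secPrelim} contains three short lemmas. In section \ref{secAlgebra} we represent $\Lg$ on Lyubashenko's own space, viewed as a module over $2g$ copies of $H$ placed in a row. The action of $v^{-1}$ on an interval of consecutive copies is the subject of one lemma (Lemma \ref{lemInterval}), which handles all the Dehn twists we need except those about the curves $b_i$.

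In section \ref{secMCG} we extend the generating matrices to a map $W$ on the whole fundamental group by the rule
\[ W(xy)=v^{\langle x,y\rangle}\,W(x)W(y), \]
where $\langle\,,\rangle$ is the intersection form. This rule is invariant under the mapping class group. Hence the mapping classes $f$ for which $W\circ f$ is conjugate to $W$ form a subgroup, and there is no relation to verify. In section \ref{secLyu} the comparison with Lyubashenko's operators is read off.

\smallskip

The main results, all of which are statements of \cite{Fai} with new proofs, are:
\begin{itemize}
\item the projective representations of $\MCG(\So)$ and $\MCG(\Sigma_g)$ (Theorem \ref{thmRep}),
\item their values on Dehn twists (Theorem \ref{thmFormulas}),
\item their equivalence with Lyubashenko's representations (Theorem \ref{thmEquiv}).
\end{itemize}
No result of \cite{Fai} is used. Besides basic identities for ribbon Hopf algebras, we quote only the non-degeneracy of the integral, the Humphries generators and the Birman exact sequence. The case of additional boundary circles, which is only outlined in \cite{Fai}, is not considered.

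Several ideas have antecedents. The rule defining $W$ is modelled on the function on $\pi_1(\So)$ from which Morita builds his crossed homomorphism \cite{Mor}; see \cite{BPS} for its relation with the Heisenberg group. For simple loops, a normalization by powers of $v$ is defined in \cite[\S 5.3.2]{FaiThesis}. The module of section \ref{secAlgebra} is an algebraic form of the handlebody representation of \cite[\S 6]{FaiHol}. The Birman sequence is used to pass to the closed surface in \cite{LMSS,Mou}, and we do the same.

\medskip

\noindent\textbf{Notations.} The ground field is $\mathbb{C}$. We write $\Delta(h)=h'\otimes h''$, iterated coproducts as $h^{(1)}\otimes\dots\otimes h^{(n)}$, and $R=\alpha_j\otimes\beta_j$, with implicit summations. The symbol $?$ stands for the variable of a linear form.

A \emph{matrix over} an algebra $E$ is an element $X\in E\otimes H$. Its \emph{coefficients} are the elements $(\id\otimes\psi)(X)$ with $\psi\in H^*$. Representing the factor $H$ on a module $I$ gives the matrix $\overset{I}{X}$ of \cite{Fai}. This factor is labelled $0$, and $v$ in a product of matrices means $1\otimes v$. In $E\otimes H\otimes H$ the factors $H$ are labelled $1$ and $2$, and $X_1,X_2$ are the two copies of $X$. A matrix over $\End(V)$ is regarded as an operator on $V\otimes H$, where $H$ acts on itself by left multiplication.

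\section{Preliminaries}\label{secPrelim}

Throughout, $H$ is a finite-dimensional factorizable ribbon Hopf algebra.

\subsection{Ribbon Hopf algebras and the fusion relation}

Let $s,t,u$ label commuting actions of $H$ on a vector space. We write $h_s$ for the action of $h$, and $R_{st}=(\alpha_j)_s(\beta_j)_t$. A list of labels is again a label, acting through the coproduct: $h_{(st)}=h'_s\,h''_t$. The empty list acts by the counit $\varepsilon$. The axioms of the $R$-matrix \cite[VIII.2]{Kas} then read
\begin{equation}\label{eqR}
R_{st}\,h_{(st)}=h_{(ts)}\,R_{st},\qquad R_{(st)u}=R_{su}R_{tu},\qquad R_{u(st)}=R_{ut}R_{us}.
\end{equation}
They also hold for the $R$-matrix $R_{21}^{-1}$. Moreover $R^{-1}=S(\alpha_j)\otimes\beta_j=\alpha_j\otimes S^{-1}(\beta_j)$ and $(S\otimes S)(R)=R$.

Put $M=R_{21}R_{12}$, so that $M_{st}=R_{ts}R_{st}$ commutes with $h_{(st)}$. The inverse $\theta=v^{-1}$ of the ribbon element is central and satisfies
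\begin{equation}\label{eqTheta}
\theta_{(st)}=M_{st}\,\theta_s\,\theta_t,\qquad S(\theta)=\theta,\qquad \varepsilon(\theta)=1.
\end{equation}
Factorizability means that the tensor $M$ is non-degenerate. Thus every matrix $X$ over $E$ equals $(j_X\otimes\id)(M)$ for a unique linear map $j_X:H\to E$. Let $\omega\in H^*$ be the form such that $(\id\otimes\omega)(M)=\theta$, and put
\[ \omega(X)=(\id\otimes\omega)(X)=j_X(\theta). \]
This element is denoted by $v_X^{-1}$ in \cite{Fai}. We write $\omega_1,\omega_2$ for $\omega$ applied to the factor $1$ or $2$.

We say that $X$ satisfies the \emph{fusion relation} if $(\id\otimes\varepsilon)(X)=1$ and
\begin{equation}\label{eqFusion}
(\id\otimes\Delta)(X)=X_1\,R_{21}X_2R_{21}^{-1}.
\end{equation}

\begin{lemma}\label{lemFusion}
Let $K$ be an $H$-module and let $G$ be an invertible matrix over $\End(K)$ such that
\begin{equation}\label{eqHalf}
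G\,h_{(0K)}=h_{(K0)}\,G,\qquad (\id\otimes\Delta)(G)=G_1G_2.
\end{equation}
Then $X=GR_{K0}$ commutes with $h_{(K0)}$ and satisfies the fusion relation. In particular, taking $K=H$ and $G=R_{0K}$, so does $M$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eqR}. The element $(\id\otimes\varepsilon)(G)$ is an invertible idempotent, hence $1$. Finally,
\[ X_1R_{21}X_2=G_1R_{(K2)1}G_2R_{K2}=G_1G_2R_{(2K)1}R_{K2}=G_1G_2R_{K2}R_{K1}R_{21}=(\id\otimes\Delta)(X)R_{21}. \qedhere\]
\end{proof}

For matrices $X,Y$ over $E$ we have $Y_2R_{12}X_1=(\alpha_j)_1\,Y_2X_1\,(\beta_j)_2$. Since $S^{-1}(\alpha_k)\alpha_j\otimes\beta_j\beta_k=1\otimes1$, this can be inverted:
\begin{equation}\label{eqSkew}
Y_2X_1=S^{-1}(\alpha_k)_1\,\bigl(Y_2R_{12}X_1\bigr)\,(\beta_k)_2.
\end{equation}

\begin{lemma}\label{lemOmega}
Let $X$ be a matrix over $E$.\\
1) We have $\omega_2\bigl(R_{12}^{-1}X_2R_{12}\bigr)=\omega_2\bigl(R_{21}X_2R_{21}^{-1}\bigr)=\omega(X)\otimes 1$.\\
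2) If $X$ satisfies the fusion relation, then $j_X$ is a morphism of algebras. The element $\omega(X)$ is invertible and commutes with $X$, and $\omega_2\bigl(R_{21}X_2R_{12}\bigr)=v^{-1}X\,\omega(X)$.
\end{lemma}
\begin{proof}
1) It suffices to treat $X=M$ and then apply $j_X$. Label the first factor of $M$ by $s$. As $M_{s2}$ commutes with $R_{1(s2)}=R_{12}R_{1s}$, we have $R_{12}^{-1}M_{s2}R_{12}=R_{1s}M_{s2}R_{1s}^{-1}$. Applying $\omega_2$ gives $R_{1s}\theta_sR_{1s}^{-1}=\theta_s$. The other equality is obtained in the same way from the $R$-matrix $R_{21}^{-1}$.

2) The fusion relations for $X$ and $M$ give $j_X(1)=1$ and $X_1R_{21}X_2=j_X(M_1R_{21}M_2)$, with $j_X$ applied to the first factor. By \eqref{eqSkew} with the labels exchanged, $X_1X_2=j_X(M_1M_2)$. The coefficients of $M$ span $H$, so $j_X$ is multiplicative. Since $\theta$ is central and invertible, the claims on $\omega(X)=j_X(\theta)$ follow. Finally $R_{21}M_{s2}R_{12}=M_{(s1)2}$, which $\omega_2$ sends to $\theta_{(s1)}=\theta_1M_{s1}\theta_s$. Now apply $j_X$.
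\end{proof}

The multiplicativity of $j_X$ is the classical isomorphism $\mathcal{L}_{0,1}(H)\cong H$; see \cite{Maj}.

\subsection{The coadjoint module}

From now on $K=H^*$, with the two commuting actions
\[ h_\ell\,\varphi=\varphi(S(h)\,?),\qquad h_r\,\varphi=\varphi(?\,h), \]
and the $H$-module structure $h_K=h_{(\ell r)}$. Note that $\theta_\ell=\theta_r$. We identify $K\otimes H$ with $\Hom_{\mathbb{C}}(H,H)$ and define a matrix $N$ over $\End(K)$ by
\[ (N\varphi)(x)=S^{-1}(x'')\,\varphi(x'). \]
Its inverse, $(N^{-1}\varphi)(x)=x''\varphi(x')$, is the usual half-braiding of the coend $K$.

\begin{lemma}\label{lemN}
We have
\begin{equation}\label{eqN}
N\,h_r=h_{(r0)}\,N,\qquad N\,h_{(0\ell)}=h_\ell\,N,\qquad (\id\otimes\Delta)(N)=N_1N_2.
\end{equation}
In particular $N$ satisfies \eqref{eqHalf}. The coefficients of $N$ and the operators $h_r$ generate $\End(K)$.
\end{lemma}
\begin{proof}
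We evaluate:
\begin{align*}
(h_{(r0)}N\varphi)(x)&=h'''S^{-1}(x''h'')\,\varphi(x'h')=S^{-1}(x'')\,\varphi(x'h)=(Nh_r\varphi)(x),\\
(h_\ell N\varphi)(x)&=S^{-1}\bigl(S(h')x''\bigr)\,\varphi\bigl(S(h'')x'\bigr)=S^{-1}(x'')h'\,\varphi\bigl(S(h'')x'\bigr)=(Nh_{(0\ell)}\varphi)(x),\\
(N_1N_2\varphi)(x)&=S^{-1}(x''')_1\,S^{-1}(x'')_2\,\varphi(x')=\Delta\bigl(S^{-1}(x'')\bigr)\,\varphi(x').
\end{align*}
The first two identities give $Nh_{(0\ell r)}=h_{(\ell r0)}N$.

The coefficients of $N$ are the operators $\varphi\mapsto\varphi\psi$ with $\psi\in H^*$. The operator $\varphi\mapsto(h_r\varphi)\psi$ is the transpose of $x\mapsto x'h\,\psi(x'')$, which is the convolution product of $\id_H$ with $\psi(?)h$. The maps $\psi(?)h$ span $\End(H)$, and $\id_H$ is invertible for convolution. This proves the last claim, which is the familiar property of the Heisenberg double \cite[\S 9.4]{Mon}.
\end{proof}

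\section{The algebra $\Lg$ and its simple module}\label{secAlgebra}

\subsection{Definition of $\Lg$}

We use the presentation given in \cite{Ale,AGS,Fai}. The letters $U,\widetilde U$ stand for $A$ or $B$.

\begin{definition}
The algebra $\Lg$ is generated by the coefficients of matrices $A(i),B(i)$, $1\leq i\leq g$. These are subject to the fusion relation and to the exchange relations
\begin{align}
R_{12}U(i)_1R_{12}^{-1}\;\widetilde U(j)_2&=\widetilde U(j)_2\;R_{12}U(i)_1R_{12}^{-1}\qquad (i<j),\label{eqFar}\\
R_{12}B(i)_1R_{21}\;A(i)_2&=A(i)_2\;R_{12}B(i)_1R_{12}^{-1}.\label{eqHandle}
\end{align}
It is a right $H$-module-algebra for $U(i)\cdot h=h'_0\,U(i)\,S(h'')_0$, and $\Linv$ is its subalgebra of invariants.
\end{definition}

By Lemma \ref{lemOmega}, the coefficients of each generating matrix form a subalgebra of dimension at most $\dim H$. By \eqref{eqSkew}, the exchange relations allow any product of coefficients to be put in the order $B(1),A(1),\dots,B(g),A(g)$. Therefore
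\begin{equation}\label{eqDim}
\dim\Lg\leq(\dim H)^{2g}.
\end{equation}

\subsection{The representation on $K^{\otimes g}$}

Let $K_1,\dots,K_g$ be copies of $K$. Put $V_i=K_i\otimes\dots\otimes K_1$ and $V=V_g$; the factors are numbered from the right. Define matrices over $\End(K)$ by
\[ \bar N=R_{r0}^{-1}R_{0\ell},\qquad A=\bar N R_{K0}=R_{r0}^{-1}M_{\ell0}R_{r0},\qquad B=NR_{K0}. \]

\begin{proposition}\label{propRep}
There is a representation $\pi$ of $\Lg$ on $V$ given by
\[ U(i)\mapsto R_{V_{i-1}0}^{-1}\;U\;R_{V_{i-1}0}, \]
where $U$ acts on $K_i$. The image of $U(i)$ commutes with $h_{(V_j0)}$ for all $j\geq i$.
\end{proposition}
\begin{proof}
Suppose first that $g=1$. By \eqref{eqR}, the matrix $\bar N$ satisfies \eqref{eqHalf}, as $N$ does. Lemma \ref{lemFusion} shows that $A$ and $B$ satisfy the fusion relation and commute with $h_{(K0)}$. By \eqref{eqN},
\[ N_1\bar N_2R_{21}=N_1\,R_{r2}^{-1}R_{2(1\ell)}=R_{(r1)2}^{-1}R_{2\ell}\,N_1=R_{12}^{-1}\bar N_2N_1. \]
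Hence
\begin{align*}
B_1\,R_{21}A_2R_{12}&=N_1R_{(K2)1}\bar N_2R_{(K1)2}=N_1\bar N_2R_{21}R_{K1}R_{(K1)2}\\
&=R_{12}^{-1}\bar N_2\,B_1R_{(K1)2}=R_{12}^{-1}\bar N_2R_{(K1)2}\,B_1=R_{12}^{-1}A_2R_{12}\,B_1,
\end{align*}
which is equivalent to \eqref{eqHandle}.

For general $g$, write $U(i)$ for its proposed image and put $u=V_{i-1}$, $Q=R_{u2}R_{u1}$ and $\bar Q=R_{u1}R_{u2}$. Then
\[ U(i)_1=Q^{-1}U_1Q,\qquad U(i)_2=\bar Q^{-1}U_2\bar Q,\qquad (\id\otimes\Delta)(U(i))=Q^{-1}(\id\otimes\Delta)(U)\,Q. \]
By \eqref{eqR}, $R_{12}Q=\bar QR_{12}$ and $R_{21}^{-1}Q=\bar QR_{21}^{-1}$. So \eqref{eqFusion} and the last form of \eqref{eqHandle}, for the index $i$, are the conjugates by $Q$ of the relations just proved.

The commutation of $U(i)$ with $h_{(V_j0)}$ follows from \eqref{eqR} and the case $g=1$. For $i<j$, it shows that $U(i)_1$ commutes with each of the three factors of
\[ R_{12}^{-1}\,\widetilde U(j)_2\,R_{12}=R_{(V_{j-1}1)2}^{-1}\;\widetilde U_2\;R_{(V_{j-1}1)2}, \]
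where $\widetilde U$ acts on $K_j$. This is \eqref{eqFar}.
\end{proof}

We now omit $\pi$ from the notation. The space $V$ carries $2g$ commuting actions of $H$, which we label
\[ [2i-1]=r_i,\qquad [2i]=\ell_i. \]
An interval $J=[p,q]\subset[1,2g]$ denotes the list $([q],[q-1],\dots,[p])$; for instance $V_i=[1,2i]$. Put $P_k=R_{[1,k]0}$, with $P_0=1$, and
\[ Y_J=P_{p-1}^{-1}M_{J0}P_{p-1}=P_{p-1}^{-1}R_{0J}P_q,\qquad Y_k=Y_{[k,k]}. \]
From \eqref{eqR} and the definitions we get
\begin{equation}\label{eqY}
Y_J=Y_pY_{p+1}\cdots Y_q,\qquad A(i)=Y_{2i},\qquad B(i)=P_{2i-2}^{-1}\,N(i)\,P_{2i},
\end{equation}
where $N(i)$ is $N$ acting on $K_i$.

\begin{lemma}\label{lemInterval}
Let $J=[p,q]$ and let $\chi$ be its indicator function. Then
\[ \theta_J\,Y_k\,\theta_J^{-1}=Y_J^{-\chi(k)}\,Y_k\,Y_J^{\chi(k)},\qquad
\theta_J\,B(i)\,\theta_J^{-1}=v^{\chi(2i-1)-\chi(2i)}\;Y_J^{-\chi(2i-1)}\,B(i)\,Y_J^{\chi(2i)}. \]
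\end{lemma}
\begin{proof}
For $p-1\leq k\leq q$, let $\theta_{J,k}$ be the action of $\theta$ through the list $([k+1,q],0,[p,k])$, obtained by inserting $0$ into $J$. Put $\Theta=v^{-1}Y_J\theta_J$. We have
\begin{equation}\label{eqInOut}
P_k\,\theta_J=\theta_J\,P_k\quad(k\leq p-1\text{ or }k\geq q),\qquad P_k\,\Theta=\theta_{J,k}\,P_k\quad(p-1\leq k\leq q).
\end{equation}
The first identity holds because $\theta$ is central. The second is \eqref{eqTheta} when $k=p-1$, and it follows for the other $k$ from $P_k=R_{[p,k]0}P_{p-1}$ and \eqref{eqR}. Note also that $\theta_J$ commutes with $Y_J$.

Consider $Y_k=P_{k-1}^{-1}R_{0[k]}P_k$. If $k\notin J$, its three factors commute with $\theta_J$. If $k\in J$, then $R_{0[k]}\theta_{J,k}=\theta_{J,k-1}R_{0[k]}$, so $Y_k$ commutes with $\Theta$. This gives the first formula.

By \eqref{eqN}, moving $N(i)$ from left to right across the action of a list deletes a $0$ placed just before $\ell_i$ and inserts a $0$ just after $r_i$. That is, $N(i)\,\xi=\eta\,N(i)$, where
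\[ \xi=\begin{cases}\theta_{J,2i}&\text{if }2i\in J,\\ \theta_J&\text{otherwise,}\end{cases}\qquad\qquad
\eta=\begin{cases}\theta_{J,2i-2}&\text{if }2i-1\in J,\\ \theta_J&\text{otherwise.}\end{cases} \]
With \eqref{eqY} and \eqref{eqInOut}, this becomes
\[ B(i)\,(v^{-1}Y_J)^{\chi(2i)}\,\theta_J=(v^{-1}Y_J)^{\chi(2i-1)}\,\theta_J\,B(i), \]
which is the second formula.
\end{proof}

Apply the lemma to the intervals $[2i,2i]$ and $[2i-1,2i-1]$, which give the same operator $\theta_{\ell_i}=\theta_{r_i}$. We obtain $v^{-1}B(i)Y_{2i}=vY_{2i-1}^{-1}B(i)$, that is,
\begin{equation}\label{eqOdd}
Y_{2i-1}=v^2\,B(i)A(i)^{-1}B(i)^{-1}.
\end{equation}

\begin{proposition}\label{propMatrix}
The map $\pi:\Lg\to\End(V)$ is an isomorphism. It identifies $\Linv$ with the commutant of the operators $h_V$.
\end{proposition}
\begin{proof}
Let $E$ be the image of $\pi$. The finite-dimensional algebra $E\otimes H$ contains the inverses of its invertible operators, so it contains every $Y_k$ by \eqref{eqY} and \eqref{eqOdd}. If $E$ contains the actions $[1],\dots,[k-1]$, then $P_{k-1}\in E\otimes H$. Hence $M_{[k]0}=P_{k-1}Y_kP_{k-1}^{-1}\in E\otimes H$, and $E$ contains the action $[k]$ by factorizability. By induction $E$ contains all $2g$ actions. Then $N(i)\in E\otimes H$ by \eqref{eqY}, and $E=\End(V)$ by Lemma \ref{lemN}. Injectivity follows from \eqref{eqDim}.

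Since $U(i)$ commutes with $h_{(V0)}$, we have $S(h')_V\,U(i)\,h''_V=h'_0\,U(i)\,S(h'')_0$. Thus $x\cdot h=S(h')_V\,x\,h''_V$ holds for the generators, hence for all $x$. The invariants of this adjoint action form the commutant.
\end{proof}

\subsection{Comparison with the Alekseev representation}

The representation $\rho$ of $\Lg$ used in \cite{Fai}, which comes from \cite{Ale}, is defined on $(H^*)^{\otimes g}$, with factors numbered from the left. On $H^*$ put $h_{\tl}\,\varphi=\varphi(S^{-1}(h)\,?)$ and $(T\varphi)(x)=x'\varphi(x'')$. Let $H$ act on $(H^*)^{\otimes g}$ through the list $(\tl_g\,r_g\cdots\tl_1\,r_1)$, and let $\Inv((H^*)^{\otimes g})$ be the space of invariant vectors. In our notation, $\rho$ is given by
\begin{equation}\label{eqRho}
A(i)\mapsto\Lambda_i\,M_{r_i0}\,\Lambda_i^{-1},\qquad B(i)\mapsto\Lambda_i\,R_{0r_i}T(i)R_{r_i0}\,\Lambda_i^{-1},\qquad \Lambda_i=R^{-1}_{(\tl_{i-1}r_{i-1}\cdots\tl_1r_1)0}.
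\end{equation}
Define linear isomorphisms $\kappa:K\to H^*$ and $\Phi:V\to(H^*)^{\otimes g}$ by
\[ \kappa(\varphi)=\varphi\bigl(\beta_jS(?)\alpha_j\bigr),\qquad \Phi(\varphi_g\otimes\dots\otimes\varphi_1)=\kappa(\varphi_1)\otimes\dots\otimes\kappa(\varphi_g). \]
We have $\kappa^{-1}(\varphi)=\varphi\bigl(S^{-1}(\alpha_j)S^{-1}(?)\beta_j\bigr)$. The map $\Phi$ is the one denoted by $(F\circ S)^{\otimes g}\circ\sigma$ in \cite{Fai}.

\begin{proposition}\label{propPhi}
The map $\Phi$ is $H$-linear, and the formulas \eqref{eqRho} define the representation $\rho=\Phi\,\pi(\cdot)\,\Phi^{-1}$.
\end{proposition}
\begin{proof}
Put $S^*\varphi=\varphi\circ S$. Directly from the definitions,
\[ \kappa=S^*R_{r\ell}^{-1},\qquad S^*h_\ell=h_rS^*,\qquad S^*h_r=h_{\tl}S^*,\qquad S^*N=TS^*. \]
Hence $\kappa\,h_K=h_{(\tl r)}\,\kappa$. So $\Phi$ is $H$-linear and conjugates $R_{V_{i-1}0}^{-1}$ to $\Lambda_i$. Next, by \eqref{eqR} and \eqref{eqN},
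\begin{align*}
A\,R_{r\ell}&=R_{r0}^{-1}M_{\ell0}R_{r(\ell0)}=R_{r0}^{-1}R_{r(\ell0)}M_{\ell0}=R_{r\ell}\,M_{\ell0},\\
B\,R_{r\ell}&=NR_{r\ell}R_{r0}R_{\ell0}=NR_{r(0\ell)}R_{\ell0}=R_{(r0)\ell}NR_{\ell0}=R_{r\ell}\,R_{0\ell}NR_{\ell0}.
\end{align*}
Therefore $\kappa A\kappa^{-1}=M_{r0}$ and $\kappa B\kappa^{-1}=R_{0r}TR_{r0}$.
\end{proof}

\section{Projective representations of the mapping class groups}\label{secMCG}

\subsection{The surface and its Dehn twists}

We view $\So$ as a disk with $2g$ holes in a row, numbered from left to right, in which the holes $2i-1$ and $2i$ are joined by a tube. The basepoint lies on the outer boundary, below the holes. Let $t_k$ be the straight arc from the basepoint to the hole $k$, and let $y_k$ be the loop which follows $t_k$, goes clockwise around the hole and comes back. Let $b_i$ follow $t_{2i-1}$, run along the tube and return by $t_{2i}$. Put $a_i=y_{2i}$. The loops $a_i,b_i$ freely generate $\pi_1(\So)$, and $y_{2i-1}=b_ia_i^{-1}b_i^{-1}$.

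For $J=[p,q]$ put $y_J=y_p\cdots y_q$. The loops of \cite{Fai} are
\[ a_i=y_{[2i,2i]},\qquad d_i=y_{[2i-2,2i-1]},\qquad e_i=y_{[1,2i-1]}\qquad(i\geq2\text{ for }d_i,e_i), \]
and the boundary loop is $c=y_{[1,2g]}$.

Let $\tau_J$ be the Dehn twist about the round curve enclosing the holes in $J$, which is freely homotopic to $y_J$. Our twists turn to the right. The curve meets $t_k$ once if $k\in J$ and is disjoint from it otherwise, so $\tau_J(t_k)=y_J^{-\chi(k)}t_k$. Consequently
\begin{equation}\label{eqTauJ}
\tau_J(y_k)=y_J^{-\chi(k)}\,y_k\,y_J^{\chi(k)},\qquad \tau_J(b_i)=y_J^{-\chi(2i-1)}\,b_i\,y_J^{\chi(2i)}.
\end{equation}
The twist $\tau_{b_i}$ sends $a_i$ to $b_i^{-1}a_i$ and fixes the other free generators. We use two classical facts.

\smallskip

\noindent(T1) \emph{The twists $\tau_J$ and $\tau_{b_i}$ generate $\MCG(\So)$.} Indeed they include the Humphries generators $\tau_{a_1}$, $\tau_{b_i}$, $\tau_{d_i}$ and, if $g\geq2$, $\tau_{e_2}$ \cite[\S\S3.6, 4.4]{FM}.

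\smallskip

\noindent(T2) \emph{The group $\MCG(\Sigma_g)$ is the quotient of $\MCG(\So)$ by the normal closure of $\tau_{[1,2g]}$ and $\tau_{[2g,2g]}\tau_{[1,2g-1]}^{-1}$.} Indeed, capping the boundary with a marked disk is surjective on mapping class groups, with kernel generated by the boundary twist $\tau_{[1,2g]}$. Forgetting the marked point is surjective, with kernel generated by the point-pushing maps along non-separating simple loops. Such a map is a product of opposite twists about the two boundary curves of an annulus around the loop \cite[Prop.~3.19, Thm.~4.6, Fact~4.7]{FM}. By change of coordinates these maps are all conjugate, up to inversion. One of them is $\tau_{[2g,2g]}\tau_{[1,2g-1]}^{-1}$, because these two non-separating curves bound a pair of pants together with $c$.

\subsection{Holonomy of loops and inner automorphisms}

For $x,y\in\pi_1(\So)$, let $\langle x,y\rangle$ be the intersection number of their homology classes, with the sign chosen so that $\langle a_i,b_i\rangle=1$. It is preserved by $\MCG(\So)$. By Proposition \ref{propMatrix}, the matrices $A(i),B(i)$ belong to the group $\mathcal{G}=(\Lg\otimes H)^\times$.

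\begin{lemma}\label{lemW}
For any choice of values on the $a_i$ and $b_i$, there is a unique map $W:\pi_1(\So)\to\mathcal{G}$ such that
\begin{equation}\label{eqW}
W(xy)=v^{\langle x,y\rangle}\,W(x)W(y)\qquad\text{for all }x,y.
\end{equation}
\end{lemma}
\begin{proof}
Since $v$ is central and the form is bilinear, $(x,X)(y,Y)=(xy,v^{\langle x,y\rangle}XY)$ is a group law on $\pi_1(\So)\times\mathcal{G}$. Condition \eqref{eqW} says that $x\mapsto(x,W(x))$ is a morphism of groups, and $\pi_1(\So)$ is free.
\end{proof}

We fix $W(a_i)=A(i)$ and $W(b_i)=B(i)$. The rule gives $W(x^{-1})=W(x)^{-1}$ and $W(y_{2i-1})=v^2B(i)A(i)^{-1}B(i)^{-1}$. The $y_k$ have pairwise zero intersection, so \eqref{eqY} and \eqref{eqOdd} yield
\[ W(y_J)=Y_J. \]
In particular $W(d_i)$, $W(e_i)$ and $W(c)$ are the matrices $D_i$, $E_i$ and $C_{g,0}$ of \cite{Fai}.

We say that an invertible element $w\in\Lg$ \emph{implements} $f\in\MCG(\So)$ if
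\[ w\,W(x)\,w^{-1}=W(f(x))\qquad\text{for all }x\in\pi_1(\So). \]
Both sides satisfy \eqref{eqW} as functions of $x$. By Lemma \ref{lemW}, it is enough to check the equality on the $a_i$ and $b_i$.

\begin{proposition}\label{propTwists}
1) The element $\omega(Y_J)$ equals $\theta_J$ and implements $\tau_J$.\\
2) The element $\omega(B(i))$ equals $\omega(B)$ acting on $K_i$, and implements $\tau_{b_i}$.
\end{proposition}
\begin{proof}
Both equalities are instances of Lemma \ref{lemOmega}.1, with the factor $1$ acting through $[1,p-1]$ or $V_{i-1}$.

1) Put $m=\chi(2i-1)$ and $n=\chi(2i)$. Then $\langle y_J,y_k\rangle=0$ and $\langle y_J,b_i\rangle=n-m$. By \eqref{eqTauJ} and \eqref{eqW},
\[ W(\tau_J(y_k))=Y_J^{-\chi(k)}Y_kY_J^{\chi(k)},\qquad W(\tau_J(b_i))=v^{(m+n)(m-n)}\,Y_J^{-m}B(i)Y_J^{n}. \]
As $m,n\in\{0,1\}$, the exponent of $v$ is $m-n$. These are the formulas of Lemma \ref{lemInterval}.

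2) Put $w=\omega(B(i))$. We use Lemma \ref{lemOmega}, exchanging the labels $1$ and $2$ when needed. The element $w$ is invertible and commutes with $B(i)$. For $j>i$, the matrix $U(j)_2$ commutes with $R_{12}B(i)_1R_{12}^{-1}$; for $j<i$, the matrix $U(j)_1$ commutes with $R_{12}^{-1}B(i)_2R_{12}$. Applying $\omega_1$ and $\omega_2$ respectively, we see that $w$ commutes with $U(j)$. Finally, applying $\omega_1$ to \eqref{eqHandle} gives $v^{-1}B(i)\,w\,A(i)=A(i)\,w$. Hence
\[ w\,A(i)\,w^{-1}=v\,B(i)^{-1}A(i)=W(b_i^{-1}a_i).\qedhere \]
\end{proof}

\subsection{The representations}

\begin{theorem}\label{thmRep}
Every $f\in\MCG(\So)$ is implemented by an element $\widehat f$, which is unique up to a scalar and belongs to $\Linv$.\\
1) The map $f\mapsto\rho(\widehat f)$ is a projective representation of $\MCG(\So)$ on $(H^*)^{\otimes g}$.\\
2) Its restriction to $\Inv((H^*)^{\otimes g})$ descends to a projective representation of $\MCG(\Sigma_g)$.
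\end{theorem}
\begin{proof}
If $w_1,w_2$ implement $f_1,f_2$, then $w_1w_2^{-1}$ implements $f_1f_2^{-1}$. So the mapping classes which can be implemented form a subgroup. It is the whole group by (T1) and Proposition \ref{propTwists}. An element implementing the identity is central in $\Lg\cong\End(V)$, hence scalar. This proves uniqueness and 1). Since $f(c)=c$, the element $\widehat f$ commutes with $W(c)=M_{V0}$, whose coefficients are the operators $h_V$. It is therefore invariant, by Proposition \ref{propMatrix}.

For 2), Proposition \ref{propPhi} allows us to work on the space $\Inv(V)$ of invariant vectors of $V$. It is stable under every $\widehat f$, and we only have to check the two relations of (T2). Let $\varphi\in\Inv(V)$. First, $\theta_{[1,2g]}\varphi=\varepsilon(\theta)\varphi=\varphi$. Next, with $J=[1,2g-1]$ and $h\in H$,
\[ h_{[2g]}\,\varphi=S^{-1}(h''')_J\;h'_{[2g]}\,h''_J\,\varphi=S^{-1}(h'')_J\;h'_V\,\varphi=S^{-1}(h)_J\,\varphi. \]
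Taking $h=\theta$ gives $\theta_{[2g]}\varphi=\theta_J\varphi$.
\end{proof}

This is the representation of \cite{Fai}. Indeed, the automorphisms of $\Lg$ which are assigned there to the Humphries generators are given by the formula for $\tau_{b_i}$ above and by those of Lemma \ref{lemInterval} for $J=[2,2]$, $[2i-2,2i-1]$ and $[1,3]$. Conjugating Proposition \ref{propTwists} by $\widehat f$, we also find that $\omega(W(x))$ implements the twist about any loop of the form $x=f(y_J)$. This covers all non-separating curves.

\subsection{Explicit formulas}

Let $\mathcal{D}:K\to H$ be the linear isomorphism $\mathcal{D}(\varphi)=(\varphi\otimes\id)(M)$.

\begin{lemma}\label{lemB}
For all $\varphi\in K$ we have $\mathcal{D}\bigl(\omega(B)\varphi\bigr)=\theta\,\mathcal{D}(\varphi)$.
\end{lemma}
\begin{proof}
The counit $\varepsilon\in K$ is an invariant vector. So $B(\varepsilon\otimes1)=N(\varepsilon\otimes1)$, which is the map $S^{-1}\in\Hom_{\mathbb{C}}(H,H)$. Write $M=m_j\otimes n_j$. Applying $\mathcal{D}\otimes\id$ and using $(S\otimes S)(M)=M_{21}$, we get
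\[ \mathcal{D}\bigl(j_B(m_j)\varepsilon\bigr)\otimes n_j=n_j\otimes S^{-1}(m_j)=S(m_j)\otimes n_j. \]
Thus $\mathcal{D}(j_B(h)\varepsilon)=S(h)$ for all $h$. In particular every $\varphi$ has the form $j_B(h)\varepsilon$, and then $\mathcal{D}(\omega(B)\varphi)=\mathcal{D}(j_B(\theta h)\varepsilon)=S(\theta h)=\theta\,\mathcal{D}(\varphi)$.
\end{proof}

We normalize $\widehat{\tau_x}=\omega(W(x))$ for $x=a_i,b_i,d_i,e_i$. These are the elements $v_{A(i)}^{-1}$, $v_{B(i)}^{-1}$, $v_{D_i}^{-1}$, $v_{E_i}^{-1}$ of \cite{Fai}.

\begin{theorem}\label{thmFormulas}
Under $\rho$, these elements act on $\varphi_1\otimes\dots\otimes\varphi_g$ as follows, the factors not shown being unchanged:
\begin{align*}
\widehat{\tau_{a_i}}:\quad&\varphi_i\mapsto\varphi_i(\theta\,?),\\
\widehat{\tau_{b_i}}:\quad&\varphi_i\mapsto\kappa\,\omega(B)\,\kappa^{-1}(\varphi_i)=\kappa\,\mathcal{D}^{-1}\bigl(\theta\,\mathcal{D}\kappa^{-1}(\varphi_i)\bigr),\\
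\widehat{\tau_{d_i}}:\quad&\varphi_{i-1}\otimes\varphi_i\mapsto\varphi_{i-1}\bigl(S^{-1}(\alpha_j)\alpha_k\,?\,\beta_k\theta''\beta_j\bigr)\otimes\varphi_i\bigl(S^{-1}(\alpha_l)S^{-1}(\theta')\alpha_m\,?\,\beta_m\beta_l\bigr),\\
\widehat{\tau_{e_i}}:\quad&\varphi_1\otimes\dots\otimes\varphi_i\mapsto\varphi_1\bigl(S^{-1}(\theta^{(2i-2)})\,?\,\theta^{(2i-1)}\bigr)\otimes\dots\otimes\varphi_{i-1}\bigl(S^{-1}(\theta^{(2)})\,?\,\theta^{(3)}\bigr)\\
&\hspace{8.5em}\otimes\varphi_i\bigl(S^{-1}(\alpha_j)S^{-1}(\theta^{(1)})\alpha_k\,?\,\beta_k\beta_j\bigr).
\end{align*}
Here $i\geq2$ in the last two formulas, and $\kappa\,\omega(B)\,\kappa^{-1}$ is the action of $v_B^{-1}$ in genus one.
\end{theorem}
\begin{proof}
By Proposition \ref{propTwists}, the four elements act on $V$ by
\begin{equation}\label{eqOnV}
\theta_{\ell_i},\qquad \omega(B)\text{ on }K_i,\qquad \theta_{(r_i\,\ell_{i-1})},\qquad \theta_{(r_i\,V_{i-1})}.
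\end{equation}
It remains to conjugate by $\Phi$. We have $\kappa\,h_K\,\kappa^{-1}=h_{(\tl r)}$, and the formulas for $\kappa^{\pm1}$ give
\[ \kappa\,h_\ell\,\kappa^{-1}(\varphi)=\varphi\bigl(S^{-1}(\alpha_j)\alpha_k\,?\,\beta_kh\beta_j\bigr),\qquad
\kappa\,h_r\,\kappa^{-1}(\varphi)=\varphi\bigl(S^{-1}(\alpha_j)S^{-1}(h)\alpha_k\,?\,\beta_k\beta_j\bigr). \]
Together with Lemma \ref{lemB} and the centrality of $\theta$, this yields the four formulas.
\end{proof}

\section{Comparison with the Lyubashenko representation}\label{secLyu}

\subsection{Lyubashenko's operators}

We recall the definition of \cite[\S4.4]{Lyu} for the category of left $H$-modules, whose coend is $K$. Let $\mu\in H^*$ be a non-zero right integral. The map $h\mapsto h_\ell\,\mu$ is a bijection $H\to K$, by the Larson--Sweedler theorem \cite[Thm.~2.1.3]{Mon}. The basic operators are
\[ \mathcal{T}=\theta_\ell\ \text{ on }K,\qquad \mathcal{O}=M_{r\ell}\ \text{ on }K\otimes K,\qquad \mathcal{Q}_I=M_{rI}\ \text{ on }K\otimes I, \]
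where $I$ is an $H$-module, and where in $\mathcal{O}$ the label $r$ refers to the left factor and $\ell$ to the right one. With $\varepsilon_K(\varphi)=\varphi(1)$, one also sets
\[ \mathcal{S}(\varphi)=(\varepsilon_K\otimes\id)\,\mathcal{O}(\varphi\otimes\mu)=\mathcal{D}(\varphi)_\ell\,\mu. \]
Thus $\mathcal{S}$ is bijective. Lyubashenko assigns to the Dehn twists the following operators on $V=K^{\otimes g}$:
\begin{align*}
Z(\tau_{a_i})&=\mathcal{T}\ \text{ on }K_i,& Z(\tau_{d_i})&=\mathcal{O}(\mathcal{T}\otimes\mathcal{T})\ \text{ on }K_i\otimes K_{i-1},\\
Z(\tau_{b_i})&=\mathcal{S}^{-1}\mathcal{T}\mathcal{S}\ \text{ on }K_i,& Z(\tau_{e_i})&=(\mathcal{T}\otimes\theta)\,\mathcal{Q}_{V_{i-1}}\ \text{ on }K_i\otimes V_{i-1}.
\end{align*}
They act by composition on $\Hom_H(X,V)$ for each module $X$. The regular module gives his representation of $\MCG(\So)$ on $V$, and the trivial module gives his representation of $\MCG(\Sigma_g)$ on $\Inv(V)$. We do not need to assume that these are representations, as this follows from the next theorem.

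\subsection{The equivalence}

\begin{theorem}\label{thmEquiv}
For $x=a_i,b_i,d_i,e_i$ we have $\Phi\circ Z(\tau_x)=\rho(\widehat{\tau_x})\circ\Phi$. Consequently:\\
1) the map $\Phi:K^{\otimes g}\to(H^*)^{\otimes g}$ is an equivalence between Lyubashenko's projective representation of $\MCG(\So)$ and that of Theorem \ref{thmRep};\\
2) its restriction $\Inv(K^{\otimes g})\to\Inv((H^*)^{\otimes g})$ is an equivalence between the two projective representations of $\MCG(\Sigma_g)$.
\end{theorem}
\begin{proof}
By Proposition \ref{propPhi}, we must show that the $Z(\tau_x)$ are the operators \eqref{eqOnV}. For $a_i$ this is the definition. For $d_i$ and $e_i$ it is \eqref{eqTheta}, since $\mathcal{T}=\theta_\ell=\theta_r$. For $b_i$, Lemma \ref{lemB} gives
\[ \mathcal{S}\bigl(\omega(B)\varphi\bigr)=\bigl(\theta\,\mathcal{D}(\varphi)\bigr)_\ell\,\mu=\mathcal{T}\mathcal{S}(\varphi). \]
These twists generate the mapping class group, whence 1). As $\Phi$ is an isomorphism of $H$-modules, it matches the invariant vectors, whence 2).
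\end{proof}

\end{document}
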